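\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\vac}{\mathbf 1}
\newcommand{\hf}{\frac12}
\newcommand{\glh}{\widehat{\mathfrak{gl}(\ell)}}
\newcommand{\slh}{\widehat{\mathfrak{sl}(\ell)}}
\newcommand{\LA}{L_{A_{\ell-1}^{(1)}}}
\newcommand{\LT}{\widetilde L_{A_{\ell-1}^{(1)}}(-\Lambda_0)}
\newcommand{\no}[1]{\mathopen{:}#1\mathclose{:}}

\title[Quadratic operators and irreducibility]{Quadratic operators and irreducibility of bosonic modules of level $-1$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 17B69, Secondary 17B67}

\begin{document}

\begin{abstract}
We give an elementary proof of the theorem of Adamovi\'c and Per\v{s}e that, for $\ell\ge3$, the charge components of the Weyl vertex algebra of rank $\ell$ are irreducible $\glh$--modules. To each pair of indices we attach an operator which is quadratic in the currents and diagonal on monomials. In each charge component these operators have a one-dimensional common kernel, and irreducibility follows by comparing degrees. We also recover the highest weights and the identification of the charge zero subalgebra.
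\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the bosonic representation of $\glh$ of level $-1$, constructed by A.~Feingold and I.~Frenkel \cite{FF} on the Weyl vertex algebra $M_\ell$. It is a direct sum of charge components $M_\ell^{(s)}$, $s\in\Z$.

V.~Kac and M.~Wakimoto \cite{KW1} proved irreducibility of the analogous components for $\widehat{\mathfrak{gl}(m|\ell)}$ when at least one pair of fermions is present, and observed that it fails for $M_2$. D.~Adamovi\'c and O.~Per\v{s}e \cite[Theorems 3.1 and 3.2]{AP} settled the purely bosonic case: if $\ell\ge3$, then every $M_\ell^{(s)}$ is irreducible, and
$$M_\ell^{(0)}\cong \LA(-\Lambda_0)\otimes M(1),$$
where $M(1)$ is a Heisenberg vertex algebra. The character formulas of \cite{KW2} rest on this result.

The proof in \cite{AP} combines the classification of ordinary modules from \cite{AP08} with a conformal embedding, tensor product decompositions and fusion rules. The shortest route that we know in the literature is the later criterion of \cite[Theorem 2.4]{AKMPP} (see also \cite{AMPP}). It is stated for affine vertex algebras, but its argument can be run in $M_\ell$, where it replaces the classification by the fact that $\ell/(\ell-1)$ is not an integer. One still needs the conformal embedding, a fusion argument for primitive vectors, associativity of the product of subspaces of a vertex algebra, and simplicity of $M_\ell^{(s)}$ over $M_\ell^{(0)}$. Cosets of this kind have also been studied by finding generators \cite[Section 5]{CKLR} and through the invariant theory of arc spaces \cite{LS}.

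Here we prove the theorem by working with differential operators on a polynomial ring. The proof has three steps.
\begin{enumerate}
\item For $i<j$ we write down a sum $Q_{ij}$ of products of two currents, in which the right factor is always a raising operator. By normal ordering, we find that $Q_{ij}$ is diagonal on monomials.
\item Among three nonzero integers, two have the same sign. From this we deduce that at most one monomial of each charge is killed by all the $Q_{ij}$.
\item It follows that every nonzero submodule of $M_\ell^{(s)}$ contains this monomial, and then all the other monomials of charge $s$.
\end{enumerate}
These steps use nothing beyond the commutation relations of the Weyl algebra.

Excluding singular vectors by means of a Casimir operator is a classical idea (cf.\ \cite[Chapters 9 and 10]{K1}). The identity in step (1) is also known in another form: it is the zero mode of the equality of conformal vectors in \cite{AP12} and \cite[Proposition 2.1]{AP}, taken in rank two. A related computation with pairs of indices is used in \cite[Section 3]{AM} to find generators of a vacuum space. What we believe to be new is to impose the rank two identity for all pairs at once, in place of the single identity of rank $\ell$, and to read off irreducibility from the eigenvalues.

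We write $\LA(\lambda)$ for the irreducible $\slh$--module of highest weight $\lambda$, and $\Lambda_0,\dots,\Lambda_{\ell-1}$ for the fundamental weights. Vertex algebra terminology is that of \cite{K2}.

\section{The Weyl vertex algebra and its currents}

Throughout, mode indices $r,t,r_1,\dots,r_4$ lie in $\hf+\Z$, and $n\in\Z$. The Weyl algebra has generators $a_i^\pm(r)$, $1\le i\le\ell$, whose only nonzero brackets are $[a_i^+(r),a_i^-(-r)]=1$. Its vacuum module is the polynomial ring
$$M_\ell=\C[\,x_{i,r},\,y_{i,r}\mid 1\le i\le\ell,\ r>0\,],\qquad \vac=1,$$
on which, for $r>0$,
$$a_i^+(-r)=x_{i,r},\quad a_i^-(-r)=y_{i,r},\quad
a_i^+(r)=\frac{\partial}{\partial y_{i,r}},\quad a_i^-(r)=-\frac{\partial}{\partial x_{i,r}}.$$
The fields $\sum_r a_i^\pm(r)z^{-r-1/2}$ make $M_\ell$ into the Weyl vertex algebra. Normal ordering $\no{\ \ }$ places all derivatives on the right. The currents
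$$E_{ij}(n)=-\sum_r\no{a_i^+(r)\,a_j^-(n-r)}$$
define the action of $\glh$ of level $-1$ (cf.\ \cite{FF}, \cite{KW1}):
$$[E_{ij}(n),E_{kl}(n')]=\delta_{jk}E_{il}(n+n')-\delta_{il}E_{kj}(n+n')-n\,\delta_{n+n',0}\,\delta_{jk}\delta_{il}.$$

The operators $H(n)=\sum_iE_{ii}(n)$ commute with $\slh$ and satisfy $[H(n),H(n')]=-\ell n\,\delta_{n+n',0}$. Let $M(1,s)=\C[H(-1),H(-2),\dots]$ be their Fock module with $H(0)=s$. The vertex subalgebra generated by $H(-1)\vac$ is $M(1)=M(1,0)$, and the one generated by the traceless currents is $\LT=U(\slh)\vac$.

The \emph{charge} of a monomial is its $H(0)$--eigenvalue, that is, the number of its factors $x$ minus the number of its factors $y$. The monomials of charge $s$ span a submodule $M_\ell^{(s)}$, which contains
$$v_s=x_{1,1/2}^{\,s}\quad(s\ge0),\qquad v_s=y_{\ell,1/2}^{\,-s}\quad(s<0).$$

We call $E_{ij}(n)$ a \emph{raising operator} if $n>0$, or if $n=0$ and $i<j$. A nonzero vector killed by all raising operators is \emph{singular}. Grade $M_\ell$ by
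$$\deg x_{i,r}=\ell r+i-\tfrac{\ell+1}2,\qquad \deg y_{i,r}=\ell r-i+\tfrac{\ell+1}2 .$$
All monomials have degree in $\hf\Z_{\ge0}$, and the degree of a polynomial is the largest degree of its monomials. The operator $E_{ij}(n)$ is homogeneous of degree $i-j-\ell n$. Hence \emph{raising operators strictly decrease the degree}.

\section{Main results}

\begin{theorem}\label{irr}
Let $\ell\ge3$ and $s\in\Z$. The $\glh$--module $M_\ell^{(s)}$ is irreducible, and its singular vectors are the nonzero multiples of $v_s$.
\end{theorem}

The proof occupies Sections \ref{sect-Q} and \ref{sect-proof}. The explicit form of the result is obtained by splitting off the Heisenberg algebra in the usual way.

\begin{theorem}\label{dec}
Let $\ell\ge3$. Then
\begin{align*}
M_\ell^{(s)}&\cong\LA(-(s+1)\Lambda_0+s\Lambda_1)\otimes M(1,s)&&(s\ge0),\\
M_\ell^{(s)}&\cong\LA((s-1)\Lambda_0-s\Lambda_{\ell-1})\otimes M(1,s)&&(s<0).
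\end{align*}
Moreover, $\LT$ is simple, and $M_\ell^{(0)}\cong\LT\otimes M(1)$ as vertex algebras.
\end{theorem}

\begin{proof}
Put $W_s=U(\slh)v_s$. On $W_s$ we have $H(0)=s$ and $H(n)=0$ for $n>0$. So
$$\Psi_s:W_s\otimes M(1,s)\to M_\ell^{(s)},\qquad w\otimes f\mapsto f(H(-1),H(-2),\dots)\,w,$$
is a homomorphism of $\glh$--modules. It is onto by Theorem \ref{irr}. For $n>0$, the operator $H(n)$ acts on the second factor as $-\ell n\,\partial/\partial H(-n)$. A nonzero kernel would therefore contain a nonzero vector $w\otimes1$, whereas $\Psi_s(w\otimes1)=w$. Thus $\Psi_s$ is an isomorphism.

A proper nonzero submodule $W'\subset W_s$ would give a proper nonzero submodule $W'\otimes M(1,s)$, so $W_s$ is irreducible. Its singular vector $v_s$ has level $-1$ and $\mathfrak{gl}(\ell)$--weight $(s,0,\dots,0)$ for $s\ge0$, or $(0,\dots,0,s)$ for $s<0$. This gives the stated highest weights.

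Finally, $W_0=\LT$ is simple because its ideals are $\slh$--submodules. The map $\Psi_0$ is the multiplication map of two commuting vertex subalgebras, so it is a homomorphism of vertex algebras.
\end{proof}

\section{Quadratic operators attached to pairs of indices}\label{sect-Q}

For $i<j$ define
\begin{equation}\label{Q}
\begin{split}
Q_{ij}={}&\sum_{n\ge0}E_{ji}(-n)E_{ij}(n)+\sum_{n\ge1}E_{ij}(-n)E_{ji}(n)\\
&-\sum_{n\ge1}\bigl(E_{ii}(-n)E_{jj}(n)+E_{jj}(-n)E_{ii}(n)\bigr).
\end{split}
\end{equation}
In every term the right factor is a raising operator. By degree, only finitely many terms are nonzero on a given polynomial.

Let $X_{i,r}=x_{i,r}\,\partial/\partial x_{i,r}$ and $Y_{i,r}=y_{i,r}\,\partial/\partial y_{i,r}$, and set
\begin{align*}
p_i&=\sum_{r>0}\bigl((r-\tfrac12)X_{i,r}+(r+\tfrac12)Y_{i,r}\bigr),\\
q_i&=\sum_{r>0}\bigl((r+\tfrac12)X_{i,r}+(r-\tfrac12)Y_{i,r}\bigr),\\
h_i&=E_{ii}(0)=\sum_{r>0}(X_{i,r}-Y_{i,r})=q_i-p_i .
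\end{align*}
These operators are diagonal on monomials, and the eigenvalues of $p_i$ and $q_i$ are nonnegative.

\begin{proposition}\label{identity}
For $i<j$ we have $Q_{ij}=h_ih_j+p_i+q_j$. In particular, $Q_{ij}$ is diagonal on monomials.
\end{proposition}

\begin{proof}
First let $i\ne j$ be arbitrary and $n\ge0$. We normally order
$$E_{ji}(-n)E_{ij}(n)=\sum_{r,t}a_j^+(-n-t)\,a_i^-(t)\,a_i^+(r)\,a_j^-(n-r).$$
A contraction requires $r=-t$. The two inner factors then contract to $-1$ if $t>0$, and the two outer factors contract to $1$ if $t<-n$. Since $n\ge0$, these cases exclude each other. They contribute $X_{j,n+t}$ and $Y_{i,-t}$ respectively, so
\begin{equation}\label{wick}
E_{ji}(-n)E_{ij}(n)=\no{E_{ji}(-n)E_{ij}(n)}+\sum_{r>n}(X_{j,r}+Y_{i,r}).
\end{equation}

Now let $i<j$. Add up \eqref{wick} for $n\ge0$, and add up the same formula with $i$ and $j$ exchanged for $n\ge1$. A given $r>0$ satisfies $r>n$ for $r+\hf$ values of $n\ge0$, and for $r-\hf$ values of $n\ge1$. Hence the first line of \eqref{Q} equals $T+p_i+q_j$, where
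$$T=\sum_{r_1+r_2+r_3+r_4=0}\no{a_i^+(r_1)\,a_i^-(r_2)\,a_j^+(r_3)\,a_j^-(r_4)}$$
appears with its terms grouped by the value of $r_1+r_4$.

On a given polynomial this sum is finite: in a nonzero term the positive indices are bounded, and then so are the negative ones. We may therefore group the terms by the value of $r_1+r_2$ instead. As modes with index $i$ commute with modes with index $j$, we get
$$T=h_ih_j+\sum_{n\ge1}\bigl(E_{ii}(-n)E_{jj}(n)+E_{jj}(-n)E_{ii}(n)\bigr).$$
The last sum cancels the second line of \eqref{Q}.
\end{proof}

\section{Proof of Theorem \ref{irr}}\label{sect-proof}

The hypothesis on $\ell$ enters only through the next lemma.

\begin{lemma}\label{kernel}
Let $\ell\ge3$. If a monomial $m$ of charge $s$ is killed by $Q_{ij}$ for all $i<j$, then $m=v_s$.
\end{lemma}

\begin{proof}
Let $h_i,p_i,q_i$ now denote the eigenvalues on $m$. By Proposition \ref{identity},
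\begin{equation}\label{system}
p_i+q_j=-h_ih_j\qquad(i<j).
\end{equation}
Thus $h_ih_j\le0$ for all $i<j$. Among three nonzero integers two have the same sign, so $h_k=0$ for some $k$. Applying \eqref{system} to the pairs containing $k$, we obtain
$$p_i=0,\quad h_i=q_i\ge0\quad(i<k),\qquad\quad q_j=0,\quad h_j=-p_j\le0\quad(j>k).$$
It follows that both sides of \eqref{system} vanish for every pair. Indeed, if $i<k<j$, the left side is zero. Otherwise $i,j\le k$ or $i,j\ge k$, so that $h_ih_j\ge0$.

Hence $p_i=0$ for all $i<\ell$, and $q_j=0$ for all $j>1$. The condition $p_i=0$ excludes from $m$ every variable of index $i$ except $x_{i,1/2}$. The condition $q_j=0$ excludes every variable of index $j$ except $y_{j,1/2}$. So $m=x_{1,1/2}^{\,a}\,y_{\ell,1/2}^{\,b}$, and $ab=-h_1h_\ell=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{irr}]
A singular vector $u\in M_\ell^{(s)}$ is killed by all $Q_{ij}$, by \eqref{Q}. Since these operators are diagonal, they kill each monomial of $u$. By Lemma \ref{kernel}, $u$ is a multiple of $v_s$.

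Let $N\subset M_\ell^{(s)}$ be a nonzero submodule. A nonzero element of $N$ of least degree is singular. Therefore $v_s$ is singular and $v_s\in N$.

Suppose that $N\ne M_\ell^{(s)}$, and choose a monomial $m\in M_\ell^{(s)}\setminus N$ of least degree. Every raising operator sends $m$ into $N$, so $Q_{ij}m\in N$ by \eqref{Q}. But $Q_{ij}m$ is a scalar multiple of $m\notin N$, so $Q_{ij}m=0$ for all $i<j$. Lemma \ref{kernel} gives $m=v_s\in N$, a contradiction.
\end{proof}

\begin{remark}
The isomorphism $M_\ell^{(0)}\cong\LT\otimes M(1)$ respects the conformal vectors. Let $\omega$ be the conformal vector of $M_\ell$ for which all $a_i^\pm$ are primary of weight $\hf$, and let $\omega'$ be the sum of the Sugawara vectors of the two factors. The currents are primary of weight one for both, so $\omega-\omega'$ is killed by all $E_{ij}(n)$ with $n\ge0$. By Theorem \ref{irr} it is a multiple of $\vac$. Since it has weight two, it is zero.
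\end{remark}

\begin{remark}
For $\ell=2$, the system \eqref{system} is a single equation and has further solutions, such as the charge zero monomial $x_{1,3/2}\,y_{2,1/2}$. Theorem \ref{irr} is indeed false in this case \cite[Remark 3.3]{KW1}. See \cite{ADS} for the structure of $M_2$.
\end{remark}

\end{document}
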